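\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem*{clm}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inn}{\in\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Spreading models cannot be stabilized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that there exists a reflexive Banach space with a
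symmetric basis, in which every infinite dimensional subspace has a
spreading model that is not equivalent to any spreading model, or even
any asymptotic model, of some further subspace. On the other hand,
every infinite dimensional Banach space has a subspace, all of whose
infinite dimensional subspaces share one spreading model. This settles
both parts of the stabilization problem of L. Halbeisen and E. Odell.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the way in which the spreading models of a Banach
space change when one passes to subspaces. Throughout, subspaces are
closed and infinite dimensional. Spreading models go back to A. Brunel
and L. Sucheston \cite{BS}. The more general asymptotic models, which
are generated by an array instead of a single sequence, were
introduced by L. Halbeisen and E. Odell \cite{HO}.

Several asymptotic invariants can be stabilized, i.e. there is always
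a block subspace in which they no longer change. This holds for the
finite dimensional asymptotic structure \cite{MMT} and for the set of
$p$'s in Krivine's theorem (see \cite{OS}). The reason is that these
invariants are determined by countably many conditions. In the list of
problems closing \cite{HO}, Halbeisen and Odell asked the following
two questions for asymptotic models, and noted that they are also open
for spreading models.

\begin{enumerate}
\item[(A)] Does every Banach space have a subspace $Y$, all of whose
subspaces have, up to equivalence, the same models as $Y$?
\item[(B)] Can one at least find a subspace $Y$ and a single model,
which is admitted up to equivalence by every subspace of $Y$?
\end{enumerate}

A diagonal argument settles (A) when there are only countably many
models up to equivalence, a situation studied in \cite{DOS}. However,
every subspace may have uncountably many spreading models \cite{AOST}.
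In the examples of \cite{BFM} and \cite{AM2} every subspace admits,
respectively, a prescribed finite family of $\ell_p$ spreading models
and all subsymmetric sequences, so these examples do not answer (A).
As for (B), the natural candidates $c_0$ and $\ell_p$ are ruled out by
an example of E. Odell and Th. Schlumprecht \cite{OS}. To our
knowledge both questions have remained open. We prove that the answer
to (A) is negative and the answer to (B) is positive.

\begin{mainthm}\label{main}
There exists a reflexive Banach space with a 1-symmetric basis, such
that every subspace $Y$ of it has the following properties.
\begin{enumerate}
\item[i.] For continuum many $p\in(1,2)$, the space $Y$ admits a
spreading model equivalent to the unit vector basis of $\ell_p$.
\item[ii.] For every $p\in(1,2)$ there is a subspace $Z$ of $Y$, such
that no asymptotic model of $Z$, and in particular no spreading model
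of $Z$, is equivalent to the unit vector basis of $\ell_p$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{common}
Every infinite dimensional Banach space has a subspace $Y$ and a
spreading model $\{e_n\}_{n\inn}$, such that every subspace of $Y$
contains a normalized basic sequence which isometrically generates
$\{e_n\}_{n\inn}$ as a spreading model.
\end{mainthm}

The proof of Theorem \ref{main} rests on the method by which S.A.
Argyros and P. Motakis \cite{AM}, building on \cite{BM} and \cite{D},
separated the $k$-iterated spreading models. They place a sequence of
norms diagonally inside a Schreier-Baernstein space. They then split a
block sequence into its large coordinates and a flat remainder, and
order the exponents so that the remainder is absorbed. We use a
Schreier-Baernstein space over a tree, whose branches carry distinct
exponents $p$. The key property of the resulting space is that any
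growth faster than that of $\ell_2$ comes from large coordinates lying
along branches (Proposition \ref{upper}). Every subspace can follow
many branches, but it can also leave any given one. Our Lemma
\ref{flat} is an adaptation of the central claim in Section 4 of
\cite{AM}.

In \cite{AM} the diagonal spaces are saturated with copies of one
$\ell_r$. To prevent this, we define the norms implicitly, in the
manner of \cite{S} and \cite{OS}. Lemma \ref{exact} is a form of the
usual estimate for rapidly increasing sequences \cite{S,GM}. The
coding of a finite sequence by the next weight comes from
\cite{MR,GM,G}, and sums of spaces along the branches of a tree are
familiar from \cite{Bo}. The proof of Theorem \ref{common} is
independent of this construction.

\section{Preliminaries}

Scalars are real and our notation follows \cite{LT}. For
$x\in c_{00}$ and $E\subset\N$, we denote by $Ex$ the restriction of
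$x$ to $E$. The symbol $\|a\|_p$ is reserved for the $\ell_p$ norm of
a family $a$ of scalars. A statement is said to hold \emph{whenever
$n_1\ll\dots\ll n_d$}, if it holds for all sufficiently large $n_1$,
all $n_2$ sufficiently large in terms of $n_1$, and so on.

\begin{dfn}
A normalized basic sequence $\{y_n\}_{n\inn}$ generates
$\{e_i\}_{i\inn}$ as a \emph{spreading model}, if for all $d\inn$ and
$a\in\R^d$ the numbers $\|\sum_{i=1}^da_iy_{n_i}\|$, where
$n_1<\dots<n_d$, converge to $\|\sum_{i=1}^da_ie_i\|$ as
$n_1\to\infty$.
\end{dfn}

Every normalized basic sequence has a subsequence generating a
spreading model \cite{BS}. An \emph{asymptotic model} \cite{HO} is
generated by an array of normalized basic sequences
$\{y^i_n\}_{n\inn}$, $i\inn$. All we need to know is that spreading
models are asymptotic models and that an asymptotic model
$\{e_i\}_{i\inn}$ satisfies
\[
\Big\|\sum_{i=1}^da_ie_i\Big\|=\lim_{n_1\to\infty}\dots
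\lim_{n_d\to\infty}\Big\|\sum_{i=1}^da_iy^i_{n_i}\Big\|.
\]

\begin{dfn}
A family of weakly null sequences $\{y^i_n\}_{n\inn}$, $i\inn$, is an
\emph{$\ell_p$-array}, if there is $C$ such that for every $d$,
whenever $n_1\ll\dots\ll n_d$,
\[
C^{-1}\|a\|_p\le\Big\|\sum_{i=1}^da_iy^i_{n_i}\Big\|\le C\|a\|_p
\quad\text{for all }a\in\R^d.
\]
\end{dfn}

In a reflexive space normalized basic sequences are weakly null. Hence
an asymptotic model equivalent to the basis of $\ell_p$ yields an
$\ell_p$-array. Such arrays are preserved by isomorphisms, by passing
to infinitely many of the rows, by passing to a subsequence in each
row, by normalizing, and by adding to each row a sequence which tends
to zero in norm.

We shall also use the following result. The space is that of W.J.
Davis \cite{D}. For the saturation property see \cite{FJ} and Section
2 of \cite{AM}.

\begin{thm}\label{davis}
Let $X$ be a reflexive space with a 1-unconditional basis. There is a
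reflexive space with a 1-symmetric basis, each subspace of which has a
further subspace isomorphic to a subspace of $X$.
\end{thm}

\section{A Spreading Model Common to All Subspaces}

It is classical that iterated limits along an ultrafilter produce a
spreading model (see \cite{BL}). We replace the ultrafilter by a
family of filters, one for each block sequence, which behaves as an
ultrafilter does in a Boolean valued model.

Let $X$ be a space with a basis. Let $D$ be the countable set of the
vectors $x/\|x\|$, where $x\ne0$ is a finite rational combination of
the basis, and let $\mathcal B$ be the set of block sequences with
terms in $D$. For $Y,Z\in\mathcal B$ write $Z\le Y$, if all but
finitely many terms of $Z$ lie in the linear span of $Y$. This
relation is transitive, and by diagonalization every decreasing
sequence in $\mathcal B$ has a lower bound.

\begin{lem}\label{filters}
There are proper filters $\U_Z$ on $D$, $Z\in\mathcal B$, with the
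following properties.
\begin{enumerate}
\item[i.] If $Z=\{z_n\}_{n\inn}$, then
$D\cap\spn\{z_n:n\ge k\}\in\U_Z$ for every $k$.
\item[ii.] If $Z\le Y$, then $\U_Z\supset\U_Y$.
\item[iii.] For every $Y\in\mathcal B$ and every countable family of
bounded real functions on $D$, there is $Z\le Y$ such that each of
these functions has a limit along $\U_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
The filters generated by the sets in i. satisfy i. and ii. By Zorn's
lemma there is a family of proper filters satisfying i. and ii., which
is maximal with respect to coordinatewise inclusion.

Let $Y\in\mathcal B$ and $A\subset D$, and suppose that
$D\setminus A\notin\U_Z$ for all $Z\le Y$. For every $Z\le Y$ replace
$\U_Z$ by the filter generated by $\U_Z$ and $A$, and leave the other
filters unchanged. The new filters are proper and satisfy i. and ii.,
so $A\in\U_Y$ by maximality. Thus there is always some $Z\le Y$ such
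that $\U_Z$ contains $A$ or its complement.

By ii. and the existence of lower bounds, one $Z\le Y$ does this for
countably many sets $A$ at once. To obtain iii., use the sets
$\{g<r\}$, where $g$ is one of the given functions and $r$ is
rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
We may assume that the space has a basis. For $a\in\mathbb Q^d$ and
$x_1,\dots,x_d\in D$ set $g_a(x_1,\dots,x_d)=\|\sum_{i=1}^da_ix_i\|$.
Using Lemma \ref{filters}, choose $Y_1\ge Y_2\ge\dots$ such that, for
all $d\ge k$, $a\in\mathbb Q^d$ and $x_1,\dots,x_{d-k}\in D$, the
limit
\[
g_a(x_1,\dots,x_{d-k})=\lim_{x\to\U_{Y_k}}g_a(x_1,\dots,x_{d-k},x)
\]
exists. At each step only countably many bounded functions are
involved. The last limit, for $k=d$, is a number $g_a(\varnothing)$.
Let $Y$ be a lower bound of the $Y_k$. If $Z\le Y$, then all these
limits exist along $\U_Z$ and have the same values.

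Fix $Z\le Y$ and enumerate the finite rational sequences. By property
i., we can choose successive vectors $v_n\in D\cap\spn Z$ such that
\[
\big|g_a(v_{n_1},\dots,v_{n_l},v_n)-g_a(v_{n_1},\dots,v_{n_l})\big|
<2^{-n},
\]
whenever $a$ is among the first $n$ rational sequences, $l\ge0$ is
less than the length of $a$, and $n_1<\dots<n_l<n$. Consequently, for
$a\in\mathbb Q^d$ and $n_1<\dots<n_d$ with $n_1$ large, the number
$\|\sum_ia_iv_{n_i}\|$ is within $2^{1-n_1}$ of $g_a(\varnothing)$.
Therefore $\{v_n\}_{n\inn}$ generates the spreading model determined
by $\|\sum_ia_ie_i\|=g_a(\varnothing)$, which does not depend on $Z$.

Finally, let $W$ be a subspace of the closed span of $Y$. By the usual
perturbation argument, there are $Z=\{z_n\}_{n\inn}\le Y$ and an
isomorphic embedding $T$ of the closed span of $Z$ into $W$, with
$\sum_n\|Tz_n-z_n\|<\infty$. Then $\|Tv_n-v_n\|\to0$, so
$\{Tv_n/\|Tv_n\|\}_{n\inn}$ generates the same spreading model.
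\end{proof}

\section{A Diagonal Space over a Schreier-Baernstein Tree Space}

Let $\T$ be the tree of all finite sequences $s=(I_1<\dots<I_d)$ of
nonempty finite intervals of $\N$, including the empty sequence. We
write $s\preceq u$ if $s$ is an initial segment of $u$. We denote by
$|s|$ the length of $s$ and set $\max s=\max I_d$, with
$\max\varnothing=0$. For $u\ne\varnothing$, let $I_u$ be the last
interval of $u$ and let $u^-$ be the immediate predecessor of $u$. Fix
an enumeration $s_1,s_2,\dots$ of $\T$ without repetitions. The
\emph{weight} $w(u)$ of $u\ne\varnothing$ is the integer $j$ with
$u^-=s_j$.

A \emph{branch} is an infinite chain closed under initial segments. A
node $u$ \emph{meets} a vector $x$, if $I_u\cap\supp x\ne\varnothing$.
The following observation will be used repeatedly.

\begin{enumerate}
\item[($*$)] If $c$ is a branch and $\{y_n\}_{n\inn}$ is a block
sequence, then any fixed node of $c$ meets only finitely many $y_n$.
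Hence the lengths and the weights of the nodes of $c$ which meet $y_n$
tend to infinity with $n$.
\end{enumerate}

Choose nondegenerate closed intervals $J_s\subset[3/2,7/4]$,
$s\in\T$, so that the intervals of the immediate successors of $s$ are
pairwise disjoint subintervals of $J_s$, of at most half its length.
Set $p_s=\max J_s$. Along a branch $c$ the numbers $p_s$ decrease to a
limit $p_c$, and distinct branches have distinct limits.

\begin{dfn}
A nonempty finite chain $F\subset\T\setminus\{\varnothing\}$ is a
\emph{Schreier chain}, if $\#F\le|\min F|$. We then set
$p_F=p_{\min F}$. A finite family $\F$ of pairwise disjoint Schreier
chains is \emph{admissible}, if distinct nodes of $\bigcup\F$ have
distinct weights. For scalars $\zeta=(\zeta_u)_u$ set
\[
\|\zeta\|_\F=\Big(\sum_{F\in\F}\Big(\sum_{u\in F}|\zeta_u|^{p_F}
\Big)^{4/p_F}\Big)^{1/4}.
\]
\end{dfn}

For $G\subset\T$, the nonempty sets $F\cap G$, $F\in\F$, form an
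admissible family $\F|G$. Since exponents decrease along chains,
\begin{equation}\label{restrict}
\|\zeta 1_G\|_\F\le\|\zeta\|_{\F|G}.
\end{equation}

Set $m_1=16$, $m_{j+1}=m_j^2$ and $N_0=1$. Inductively choose numbers
$q_j\in(2,4]$ decreasing to $2$ and integers $N_j>N_{j-1}$, such that
\begin{equation}\label{param}
N_{j-1}^{1/2-1/q_j}\le2\quad\text{and}\quad N_j^{1/2-1/q_j}\ge m_j.
\end{equation}
Note that $\sum_j1/m_j<1/14$, $\sum_{h\ge j}1/m_h\le2/m_j$ and
$\sqrt{N_j}\ge m_j^2$.

\begin{dfn}
The space $\X$ is the completion of $c_{00}$ under a norm satisfying
\[
\|x\|=\max\Big\{\|x\|_\infty,\ \sup_{\F\text{ admissible}}
\|\xi(x)\|_\F\Big\},\qquad \xi_u(x)=|I_ux|_{w(u)},
\]
where
\[
|x|_j=\frac1{m_j}\sup\Big\{\Big(\sum_{l=1}^{N_j}\|E_lx\|^2\Big)^{1/2}:
\max s_j<E_1<\dots<E_{N_j}\text{ intervals}\Big\}.
\]
\end{dfn}

To obtain such a norm, start with $\|\cdot\|_\infty$ and repeatedly
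substitute into the right hand side. The resulting norms increase, and
they are bounded by the $\ell_1$ norm because $\sum_j1/m_j<1$. Their
limit is the norm that we use. The unit vectors form a normalized
1-unconditional basis of $\X$.

For $x\in c_{00}$ we have $|x|_j=\max\{\xi_u(x):w(u)=j\}$, and
$|x|_j=0$ for all but finitely many $j$. Admissible families of
singletons give
\begin{equation}\label{four}
\sum_j|x|_j^4\le\|x\|^4.
\end{equation}
Also, if $\max s_j<x_1<\dots<x_{N_j}$, then
\begin{equation}\label{low}
\Big\|\sum_ix_i\Big\|\ge\Big|\sum_ix_i\Big|_j\ge
\frac1{m_j}\Big(\sum_i\|x_i\|^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{basic}
Let $x_1<\dots<x_d$, $x=\sum_ix_i$ and $j\inn$. Let $R_j$ be the
maximum of $(\sum_l\|\sum_{i\in A_l}x_i\|^2)^{1/2}$ over all families
of at most $N_j$ pairwise disjoint sets $A_l\subset\{1,\dots,d\}$.
Then
\[
|x|_j\le\max_{\#B\le N_j}\Big(\sum_{i\in B}|x_i|_j^2\Big)^{1/2}
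+\frac{\sqrt2\,R_j}{m_j}.
\]
\end{lem}

\begin{proof}
Let $E_1<\dots<E_{N_j}$ be as in the definition of $|x|_j$. The
intervals which intersect exactly one of the supports involve at most
$N_j$ indices $i$. Grouping them according to $i$ gives the first
term.

List in increasing order the intervals which intersect at least two
supports, and let $A_l$ be the set of indices of the supports
intersected by the $l$-th one. The norm of the restriction of $x$ to
this interval is at most $\|\sum_{i\in A_l}x_i\|$. The sets $A_l$ with
$l$ even are pairwise disjoint, and so are those with $l$ odd. This
gives the second term.
\end{proof}

\section{Spreading Models and Asymptotic Models of $\X$}

Let $\{y_n\}_{n\inn}$ be a normalized block sequence in $\X$. For each
$n$, list the nodes $s_j$ as $\sigma_1(n),\sigma_2(n),\dots$, so that
the corresponding numbers $|y_n|_j$ are non increasing. Set
$P(n,L)=\{\sigma_k(n):k\le L\}$. By \eqref{four},
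\begin{equation}\label{small}
\xi_u(y_n)\le L^{-1/4}\quad\text{if }u^-\notin P(n,L).
\end{equation}
Thus $P(n,L)$ locates the large coordinates of $\xi(y_n)$. To measure
the others, let $\tau_n(L,K)$ be the supremum of $\|\xi(y_n)\|_\F$
over all admissible families $\F$ with at most $K$ nodes in total,
each of which satisfies $u^-\notin P(n,L)$. For a branch $c$ and
$y\in c_{00}$ set
\[
\mu_L(c,y)=\max\Big\{\Big(\sum_{u\in G}\xi_u(y)^{p_c}\Big)^{1/p_c}:
G\subset c\setminus\{\varnothing\},\ \#G\le L\Big\}.
\]

\begin{dfn}
The sequence $\{y_n\}_{n\inn}$ is \emph{settled}, if it generates a
spreading model and the following hold.
\begin{enumerate}
\item[a.] For every $k$, the sets $\{s:s\preceq\sigma_k(n)\}$ converge
pointwise, as $n\to\infty$, to a set $c_k$. This set is necessarily a
finite chain or a branch.
\item[b.] If $c_k$ is a branch, then $\lim_n\mu_L(c_k,y_n)$ exists for
every $L$.
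\item[c.] The limit $\tau(L,K)=\lim_n\tau_n(L,K)$ exists for all $L$
and $K$.
\end{enumerate}
\end{dfn}

By diagonalization, every normalized block sequence has a settled
subsequence.

Suppose that $\{y_n\}_{n\inn}$ is settled and that $c$ is a branch
different from all the $c_k$. Then $\mu_1(c,y_n)\to0$. Indeed,
otherwise \eqref{small} gives a fixed $k$ and, for infinitely many
$n$, a node $u_n\in c$ which meets $y_n$ and has
$u_n^-=\sigma_k(n)$. By ($*$) this forces $c_k=c$. Since
$\mu_L\le L\mu_1$, we may define for every branch $c$ the \emph{mass}
\[
\mu(c)=\sup_L\lim_n\mu_L(c,y_n).
\]
It vanishes if and only if $\max_{u\in c}\xi_u(y_n)\to0$.

\begin{lem}\label{mass}
The masses of a settled sequence satisfy $\sum_c\mu(c)^4\le1$.
\end{lem}

\begin{proof}
Fix $L$ and finitely many distinct branches. For each of them, $c$,
choose a set $G_c\subset c$ of nodes meeting $y_n$, at which
$\mu_L(c,y_n)$ is attained. By ($*$), for large $n$ the nonempty sets
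$G_c$ form an admissible family, and $p_{G_c}$ is as close to $p_c$ as
we please. Hence $\sum_c\lim_n\mu_L(c,y_n)^4\le1$. Now let
$L\to\infty$.
\end{proof}

\begin{lem}\label{flat}
A settled sequence satisfies $\lim_L\sup_K\tau(L,K)=0$.
\end{lem}

\begin{proof}
The numbers $\tau(L,K)$ decrease with $L$. If the conclusion fails,
there is $\eta>0$ such that for every $L$ some $K$ has
$\tau(L,K)>2\eta$. Choose $L_1<L_2<\dots$ and $K_1,K_2,\dots$ with
$\tau(L_i,K_i)>2\eta$ and $K_iL_{i+1}^{-1/4}<\eta$.

Fix $r>\eta^{-4}$ and take $n$ such that $\tau_n(L_i,K_i)>2\eta$ for
all $i\le r$. From a family witnessing the $i$-th inequality delete
the nodes with $u^-\notin P(n,L_{i+1})$. By \eqref{small} and
\eqref{restrict}, we obtain an admissible family $\F_i$ with
$\|\xi(y_n)\|_{\F_i}>\eta$. All its nodes satisfy
$u^-\in P(n,L_{i+1})\setminus P(n,L_i)$. Therefore
$\F_1\cup\dots\cup\F_r$ is admissible, and
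$\|y_n\|\ge r^{1/4}\eta>1$. This is a contradiction.
\end{proof}

For the rest of this section we fix settled sequences
$\{y^i_n\}_{n\inn}$, $i=1,\dots,d$, which need not be distinct. A
superscript $i$ marks the objects associated to the $i$-th sequence.
For $a\in\R^d$ set
\[
M(a)=\Big(\sum_c\big\|(a_i\mu^i(c))_{i=1}^d\big\|_{p_c}^4\Big)^{1/4}.
\]

\begin{prp}\label{lower}
Let $c$ be a branch, $a\in\R^d$ and $\delta>0$. Whenever
$n_1\ll\dots\ll n_d$,
\[
\Big\|\sum_{i=1}^da_iy^i_{n_i}\Big\|\ge
\big\|(a_i\mu^i(c))_{i=1}^d\big\|_{p_c}-\delta.
\]
\end{prp}

\begin{proof}
Fix $L$ and choose sets $G_i\subset c$ of nodes meeting $y^i_{n_i}$,
at which $\mu_L(c,y^i_{n_i})$ is attained. By ($*$), whenever
$n_1\ll\dots\ll n_d$ these sets are disjoint, and their union, if
nonempty, is a Schreier chain of at most $dL$ nodes whose exponent is
as close to $p_c$ as we please. For $u\in G_i$, unconditionality gives
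$\xi_u(\sum_la_ly^l_{n_l})\ge|a_i|\xi_u(y^i_{n_i})$. The result
follows by taking $L$ large.
\end{proof}

The next result is the main estimate. It says that the chains
contribute nothing beyond the masses and an $\ell_4$ term.

\begin{prp}\label{upper}
Whenever $n_1\ll\dots\ll n_d$, for every $a\in\R^d$ the vector
$x=\sum_{i=1}^da_iy^i_{n_i}$ satisfies
\begin{equation}\label{key}
\|x\|\le\Big(\sum_j|x|_j^4\Big)^{1/4}+3\|a\|_4+M(a).
\end{equation}
\end{prp}

\begin{proof}
Set $\eta=1/(2d)$. By Lemma \ref{flat}, there is $L$ with
$\sup_K\tau^i(L,K)<\eta$ for all $i\le d$. Let
$\C=\{c^i_k:i\le d,\ k\le L\}$. Choose $\rho\inn$ such that
$\max s<\rho$ for every node $s$ which belongs to a finite member of
$\C$, or to two distinct members of $\C$.

Write $y_i=y^i_{n_i}$ and $P_i=P^i(n_i,L)$. For $i\ge2$ set
$r_i=\max\supp y_{i-1}$ and $K_i=r_i\cdot\#\{s\in\T:\max s\le r_i\}$.
Whenever $n_1\ll\dots\ll n_d$, the following hold.
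\begin{enumerate}
\item[a.] $\rho<y_1<\dots<y_d$, and
$\mu_L(c,y_i)\le\mu^i(c)+\eta/(dL)$ for all $i$ and all branches
$c\in\C$.
\item[b.] $\tau^i_{n_i}(L,K_i)<\eta$ for $i\ge2$.
\item[c.] Let $s\in P_1\cup\dots\cup P_{i-1}$, $k\le L$ and
$s\preceq\sigma^i_k(n_i)$. Then $s\in c^i_k$. If $c^i_k$ is a branch,
then the immediate successor of $s$ in $c^i_k$ is also an initial
segment of $\sigma^i_k(n_i)$.
\end{enumerate}

Since $\|x\|_\infty\le\|a\|_4$, it suffices to estimate
$\|\xi(x)\|_\F$ for an admissible family $\F$. Call a pair $(u,i)$
\emph{active}, if $u\in\bigcup\F$ and $u$ meets $y_i$. A node of
$\bigcup\F$ which occurs in no active pair has $\xi_u(x)=0$. In each
chain, call the least node occurring in an active pair \emph{leading}.
The leading nodes lie in distinct chains and have distinct weights, so
their contribution to $\|\xi(x)\|_\F$ is at most
$(\sum_j|x|_j^4)^{1/4}$.

For the other nodes we use $\xi_u(x)\le\sum_i|a_i|\xi_u(y_i)$. Given a
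set $\Omega$ of active pairs, put
\[
\zeta^\Omega_u=\sum_{i:(u,i)\in\Omega}|a_i|\xi_u(y_i).
\]
If the pairs of $\Omega$ use only one index $i$ within each chain,
then
\begin{equation}\label{one}
\|\zeta^\Omega\|_\F^4\le\sum_i|a_i|^4\|\xi(y_i)\|_\F^4\le\|a\|_4^4.
\end{equation}
We divide the active pairs $(u,i)$, with $u$ not leading, into four
sets.

Let $\Omega_1$ consist of those for which $i$ is the least index
occurring in any active pair of the chain of $u$. Then \eqref{one}
applies to $\Omega_1$.

Let $\Omega_2$ consist of the remaining pairs with $u^-\notin P_i$.
Fix $i$ and let $F$ be the chain of a node $u$ with
$(u,i)\in\Omega_2$. Some node of $F$ meets one of
$y_1,\dots,y_{i-1}$, so $v=\min F$ has $\min I_v\le r_i$. Hence
$\#F\le|v|\le r_i$ and $\max v^-\le r_i$. Distinct chains have
distinct nodes $v^-$, so at most $K_i$ nodes $u$ satisfy
$(u,i)\in\Omega_2$. By \eqref{restrict}, b. and the triangle
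inequality, $\|\zeta^{\Omega_2}\|_\F\le\eta\|a\|_1$.

All pairs which are still left have $u^-\in P_i$. Let $\Omega_3$
consist of those for which $i$ is the largest index occurring among
these pairs in the chain of $u$, and let $\Omega_4$ be the rest. Then
\eqref{one} applies to $\Omega_3$.

\begin{clm}
Let $(u,i),(u',i')\in\Omega_3\cup\Omega_4$, where $i<i'$ and $u,u'$
belong to the same chain. Then $u\ne u'$, $\max u\ge\rho$, and $u$
lies on a branch belonging to $\C$.
\end{clm}

The intervals along a chain are successive, so $u\preceq u'$. Thus
$s=u^-\in P_i$ is an initial segment of
$(u')^-=\sigma^{i'}_k(n_{i'})$, for some $k\le L$. By c., the node $s$
belongs to $c=c^{i'}_k$. The leading node of the chain is an initial
segment of $s$, hence $\max s\ge\min\supp y_1>\rho$. Therefore $c$ is
a branch. By c. again, the immediate successor $v$ of $s$ in $c$
satisfies $v\preceq(u')^-$. Now $u$ and $v$ are initial segments of
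$u'$ of equal length. So $u=v\in c$ and $u\ne u'$, which proves the
claim.

By the claim, a node occurs in at most one pair of $\Omega_4$, and
every such node lies on a branch of $\C$. By the choice of $\rho$, all
such nodes in one chain $F$ lie on the same branch $c$. In this case
we say that $F$ follows $c$. Then $\min F\in c$, so $p_F\ge p_c$.
Moreover, for each $i$ at most $L$ nodes $u$ satisfy
$(u,i)\in\Omega_4$, because their predecessors are distinct members of
$P_i$. Hence, for each branch $c\in\C$,
\[
\sum_{F\text{ follows }c}\|\zeta^{\Omega_4}1_F\|_{p_F}^4
\le\Big(\sum_{F\text{ follows }c}
\|\zeta^{\Omega_4}1_F\|_{p_c}^{p_c}\Big)^{4/p_c}
\le\big\|(a_i\mu_L(c,y_i))_{i=1}^d\big\|_{p_c}^4.
\]
Since $\#\C\le dL$, condition a. gives
$\|\zeta^{\Omega_4}\|_\F\le M(a)+\eta\|a\|_1$. Adding the five
contributions and using $2\eta\|a\|_1\le\|a\|_4$, we obtain
\eqref{key}.
\end{proof}

\begin{cor}\label{majorant}
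Let $\nu$ be a norm on $\R^d$ with $\nu(a)\ge\max\{\|a\|_2,M(a)\}$ for
all $a$. Assume that $\sum_l\nu(a1_{A_l})^2\le\nu(a)^2$ for all $a$
and all pairwise disjoint sets $A_l$. Then, whenever
$n_1\ll\dots\ll n_d$,
\[
\Big\|\sum_{i=1}^da_iy^i_{n_i}\Big\|\le6\nu(a)\quad\text{for all }
a\in\R^d.
\]
\end{cor}

\begin{proof}
Fix $y_i=y^i_{n_i}$ for which \eqref{key} holds. Let $A$ be the least
constant with $\|\sum_ia_iy_i\|\le A\nu(a)$ for all $a\in\R^d$. For
$x=\sum_ia_iy_i$, the numbers of Lemma \ref{basic} satisfy
$R_j\le A\nu(a)$. By that lemma, Minkowski's inequality and
\eqref{four},
\[
\Big(\sum_j|x|_j^4\Big)^{1/4}\le
\Big(\sum_j\Big(\sum_ia_i^2|y_i|_j^2\Big)^2\Big)^{1/4}
+\frac{\sqrt2}{14}A\nu(a)\le\|a\|_2+\frac A8\nu(a).
\]
Now \eqref{key} yields $A\le5+A/8$, so $A\le6$.
\end{proof}

\section{The Main Result}

We first show that every block subspace of $\X$ contains vectors which
are normed by any prescribed weight. This will allow us to follow
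branches inside the subspace.

\begin{lem}\label{massless}
Every block subspace of $\X$ contains a settled sequence
$\{y_n\}_{n\inn}$, all of whose masses vanish, such that
$\limsup_n|y_n|_j\le3/m_j$ for every $j$.
\end{lem}

\begin{proof}
We start with a general step. Let $\{z_n\}_{n\inn}$ be a normalized
block sequence with spreading model $\{e_i\}_{i\inn}$, and set
$\phi(d)=\|\sum_{i=1}^de_i\|$. Suppose that $q\ge2$ and that
$\phi(d)/d^{1/q}$ is unbounded. Then there are integers $d$, with
$\phi(d)/d^{1/q}$ arbitrarily large, such that
$\phi(l)\le\phi(d)(l/d)^{1/q}$ for all $l\le d$.

For such $d$, let $y$ be the normalized sum of $d$ terms of
$\{z_n\}_{n\inn}$. Take these terms so far out that the norm of any
sum of $l$ of them is within a factor $1.01$ of $\phi(l)$. By
H\"older's inequality, the numbers of Lemma \ref{basic} for this
representation of $y$ satisfy $R_j\le(1.01)^2N_j^{1/2-1/q}$. Therefore
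\begin{equation}\label{avg}
|y|_j\le\frac{2\sqrt{\min\{d,N_j\}}}{\phi(d)}
+\frac32\cdot\frac{N_j^{1/2-1/q}}{m_j}\quad\text{for all }j.
\end{equation}

Now take any such $\{z_n\}_{n\inn}$ in the given subspace. By
\eqref{low}, $\phi(N_j)\ge\sqrt{N_j}/m_j$. Together with \eqref{param}
and $q_j\to2$, this shows that $\phi(d)/d^{1/q}$ is unbounded for
every $q>2$. Applying the general step with $q=q_n$ and $d$ large, we
find successive normalized vectors $y_n$ with
\[
|y_n|_j\le\frac1n+\frac3{m_j}\quad\text{for }j<n.
\]
Pass to a settled subsequence. If all its masses vanish, we are done.

Otherwise, by Proposition \ref{lower}, its spreading model dominates
the basis of $\ell_{p_c}$ for some branch $c$. Since $p_c<2$, the
general step applies to this sequence with $q=2$. By \eqref{avg} we
obtain successive normalized vectors $y'_n$ with
$|y'_n|_j\le1/n+3/m_j$ for \emph{all} $j$. By ($*$), we have
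$\max_{u\in c}\xi_u(y'_n)\to0$ for every branch $c$. Any settled
subsequence of $\{y'_n\}_{n\inn}$ is as required.
\end{proof}

\begin{cor}\label{refl}
The space $\X$ is reflexive.
\end{cor}

\begin{proof}
By \eqref{low}, no block sequence is equivalent to the basis of $c_0$.
By Lemma \ref{massless} and Corollary \ref{majorant} with
$\nu=\|\cdot\|_2$, no block subspace is isomorphic to $\ell_1$. As the
basis is unconditional, James' theorem \cite{LT} applies.
\end{proof}

\begin{lem}\label{exact}
Let $Y$ be a block subspace of $\X$ and $j\inn$. There is a finitely
supported $x\in Y$ with $\max s_j<x$, such that
\[
1\le|x|_j\le\|x\|\le72\quad\text{and}\quad
|x|_h\le\frac{220}{m_{\min\{h,j\}}}\ \text{ for }h\ne j.
\]
\end{lem}

\begin{proof}
Set $d=N_j$ and $q=q_j$. From the sequence of Lemma \ref{massless}
choose inductively terms $y_1<\dots<y_d$ beyond $\max s_j$, and
integers $j=h_0<h_1<\dots<h_d$, with the following properties.
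\begin{enumerate}
\item[a.] Inequality \eqref{key} holds with $M=0$, and
$\|\sum_ia_iy_i\|\le6\|a\|_2$ for all $a$.
\item[b.] $|y_i|_h\le4/m_h$ for $h\le h_{i-1}$, and $|y_i|_h=0$ for
$h>h_i$.
\end{enumerate}
Here a. comes from Proposition \ref{upper} and Corollary
\ref{majorant}. Set $\nu(a)=\|a\|_q+\|a\|_2/m_j$ and let $A$ be the
least constant with $\|\sum_ia_iy_i\|\le A\nu(a)$ for all $a\in\R^d$.
We estimate $|x|_h$ for $x=\sum_ia_iy_i$ by Lemma \ref{basic}.

Let $h<j$. By \eqref{param} and H\"older's inequality,
$\|a1_B\|_2\le2\|a\|_q$ if $\#B\le N_h$. Similarly
$(\sum_l\|a1_{A_l}\|_q^2)^{1/2}\le2\|a\|_q$ for at most $N_h$ disjoint
sets $A_l$, so that $R_h\le2A\nu(a)$. Hence, by b.,
\begin{equation}\label{below}
|x|_h\le(8+2\sqrt2A)\frac{\nu(a)}{m_h}.
\end{equation}

Let $h\ge j$. By a., $R_h\le6\|a\|_2$. There is at most one index
$i=i(h)$ with $h_{i-1}<h\le h_i$, and all other indices satisfy
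$|y_i|_h\le4/m_h$. Hence
\begin{equation}\label{above}
|x|_h\le|a_{i(h)}|\,|y_{i(h)}|_h+\frac{13\|a\|_2}{m_h},
\end{equation}
where the first term is omitted if there is no such index.

The sum of the bounds \eqref{below} is at most $(1+A/4)\nu(a)$. By
\eqref{four}, the $\ell_4$ norm of the bounds \eqref{above} is at most
$\|a\|_4+26\|a\|_2/m_j$. Since $\|a\|_4\le\|a\|_q$, inequality
\eqref{key} gives $A\le27+A/4$, that is $A\le36$.

Now take $a_i=m_j/\sqrt{N_j}$ for all $i$. By \eqref{param} we have
$\nu(a)\le2$, so $\|x\|\le72$, while $|x|_j\ge1$ by \eqref{low}. For
$h<j$, \eqref{below} gives $|x|_h\le220/m_h$. For $h>j$, \eqref{above}
gives $|x|_h\le m_j/\sqrt{N_j}+13m_j/m_h\le14/m_j$.
\end{proof}

\begin{prp}\label{many}
Let $Y$ be a block subspace of $\X$. For continuum many branches $b$,
the space $Y$ admits a spreading model $\{e_i\}_{i\inn}$ such that
\[
\frac1{72}\|a\|_{p_b}\le\Big\|\sum_ia_ie_i\Big\|\le6\|a\|_{p_b}
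\quad\text{for all }a\in c_{00}.
\]
\end{prp}

\begin{proof}
Set $u_0=\varnothing$. Given $u_{n-1}=s_{j_n}$, apply Lemma
\ref{exact} with $j=j_n$ to obtain $x_n\in Y$. Let $u_n$ be $u_{n-1}$
followed by the smallest interval containing $\supp x_n$. The nodes
$u_n$ form a branch $b$, and $j_n\to\infty$. Applying the lemma to
tails of $Y$, we have infinitely many choices for $u_n$ at every step.
So continuum many branches arise in this way.

Set $y_n=x_n/\|x_n\|$. Then $\xi_{u_n}(y_n)\ge1/72$. Let $c\ne b$ be a
branch. By ($*$), for large $n$ every node $u\in c$ which meets $y_n$
has $u^-\notin b$, hence $w(u)\ne j_n$. These weights tend to
infinity, so Lemma \ref{exact} yields $\max_{u\in c}\xi_u(y_n)\to0$.

Thus a settled subsequence of $\{y_n\}_{n\inn}$ has
$1/72\le\mu(b)\le1$ and no other nonzero mass. The lower estimate
follows from Proposition \ref{lower}, and the upper one from Corollary
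\ref{majorant} with $\nu=\|\cdot\|_{p_b}$.
\end{proof}

\begin{lem}\label{avoid}
Let $Y$ be a block subspace of $\X$ and let $b$ be a branch. There is
a block subspace $Z$ of $Y$, such that $\mu(b)=0$ for every settled
sequence in $Z$.
\end{lem}

\begin{proof}
The intervals $I_u$, $u\in b$, are finite and successive. Hence there
is a normalized block sequence $\{y_n\}_{n\inn}$ in $Y$, such that
each node of $b$ meets at most one $y_n$. By \eqref{low}, there are
successive finite sets $G_k$ with $\|\sum_{n\in G_k}y_n\|\ge k$. Let
$z_k$ be this sum after normalization, and let $Z$ be the closed span
of $\{z_k\}_{k\inn}$.

If $z=\sum_{k\ge l}a_kz_k$ has norm one, then $|a_k|\le1$ for all $k$.
Therefore $\xi_u(z)\le\|I_uz\|\le1/l$ for every $u\in b$, and the
result follows.
\end{proof}

\begin{prp}\label{none}
Let $Y$ be a block subspace of $\X$ and $p\in(1,2)$. There is a block
subspace $Z$ of $Y$ which contains no $\ell_p$-array.
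\end{prp}

\begin{proof}
There is at most one branch $b$ with $p_b=p$. If there is one, take
$Z$ from Lemma \ref{avoid}. Otherwise take $Z=Y$.

Towards a contradiction, suppose that $Z$ contains an $\ell_p$-array
$\{y^i_n\}_{n\inn}$, $i\inn$, with constant $C$. After a perturbation
and a change of $C$, we may assume that each row is a settled sequence
in $Z$. By Lemma \ref{mass}, the mass functions $\mu^i$ lie in the
unit ball of $\ell_4$ over a countable set of branches. By weak
compactness and a sliding hump argument, we may pass to infinitely
many rows and write
\[
\mu^i=\mu+\alpha^i+\beta^i.
\]
Here $\mu$ is the pointwise limit of the $\mu^i$, the $\alpha^i$ are
disjointly supported with $\|\alpha^i\|_4\le2$, and
$\|\beta^i\|_4\le2^{-i}$.

Suppose that $\mu(c)>0$. Applying Proposition \ref{lower} to $d$ rows
with $\mu^i(c)\ge\mu(c)/2$, we get
$\frac12\mu(c)d^{1/p_c}\le Cd^{1/p}$ for every $d$. Hence $p_c\ge p$.
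By the choice of $Z$, equality is impossible. So $\mu$ is supported on
branches with $p_c>p$.

Let $\e=1/(60C)$. Since $\|\mu\|_4\le1$, there is $q\in(p,2)$ with
$\sum_{p_c<q}\mu(c)^4\le\e^4$. For the first $d$ rows and $a\in\R^d$,
the triangle inequality gives
\begin{align*}
M(a)&\le\Big(\sum_c\mu(c)^4\|a\|_{p_c}^4\Big)^{1/4}+2\|a\|_4
+\sum_i2^{-i}|a_i|\\
&\le\e\|a\|_p+4\|a\|_q.
\end{align*}
Therefore the norm $\nu(a)=5(\e^2\|a\|_p^2+\|a\|_q^2)^{1/2}$ satisfies
the assumptions of Corollary \ref{majorant}. Taking all $a_i=1$, we
conclude that
\[
C^{-1}d^{1/p}\le30\big(\e d^{1/p}+d^{1/q}\big)
=\tfrac12C^{-1}d^{1/p}+30d^{1/q}
\]
for every $d$. This is impossible, because $q>p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{refl}, Theorem \ref{davis} applies to $\X$. Let $Y$
be a subspace of the resulting space with a 1-symmetric basis. Then
$Y$ has a further subspace isomorphic to a subspace of $\X$, and hence
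one isomorphic to a block subspace of $\X$.

Having a spreading model equivalent to the basis of $\ell_p$ and
containing an $\ell_p$-array are both isomorphic invariants. Since
distinct branches have distinct exponents, property i. follows from
Proposition \ref{many}. Property ii. follows from Proposition
\ref{none} and reflexivity.
\end{proof}

The lower $\ell_4$ estimate built into the norm of $\X$ concerns
disjoint sets of weights and not disjoint supports. For this reason
the argument which gives uniform convexity in \cite{AM} does not apply
here, and we do not know whether the space in Theorem \ref{main} can
be chosen uniformly convex.

\begin{thebibliography}{99}

\bibitem{AOST} G. Androulakis, E. Odell, Th. Schlumprecht and N.
Tomczak-Jaegermann, \emph{On the structure of the spreading models of
a Banach space}, Canad. J. Math. 57 (2005).

\bibitem{AM} S.A. Argyros and P. Motakis, \emph{Examples of
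$k$-iterated spreading models}, Studia Math. 217 (2013);
arXiv:1105.2714.

\bibitem{AM2} S.A. Argyros and P. Motakis, \emph{A hereditarily
indecomposable Banach space with rich spreading model structure},
Israel J. Math. 203 (2014).

\bibitem{BFM} K. Beanland, D. Freeman and P. Motakis, \emph{The
stabilized set of $p$'s in Krivine's theorem can be disconnected},
Adv. Math. 281 (2015).

\bibitem{BL} B. Beauzamy and J.-T. Laprest\'e, \emph{Mod\`eles
\'etal\'es des espaces de Banach}, Hermann, Paris, 1984.

\bibitem{BM} B. Beauzamy and B. Maurey, \emph{Iteration of spreading
models}, Ark. Mat. 17 (1979).

\bibitem{Bo} B. Bossard, \emph{A coding of separable Banach spaces.
Analytic and coanalytic families of Banach spaces}, Fund. Math. 172
(2002).

\bibitem{BS} A. Brunel and L. Sucheston, \emph{On B-convex Banach
spaces}, Math. Systems Theory 7 (1974).

\bibitem{D} W.J. Davis, \emph{Embedding spaces with unconditional
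bases}, Israel J. Math. 20 (1975).

\bibitem{DOS} S.J. Dilworth, E. Odell and B. Sari, \emph{Lattice
structures and spreading models}, Israel J. Math. 161 (2007).

\bibitem{FJ} T. Figiel and W.B. Johnson, \emph{A uniformly convex
Banach space which contains no $\ell_p$}, Compositio Math. 29 (1974).

\bibitem{G} W.T. Gowers, \emph{A solution to Banach's hyperplane
problem}, Bull. London Math. Soc. 26 (1994).

\bibitem{GM} W.T. Gowers and B. Maurey, \emph{The unconditional basic
sequence problem}, J. Amer. Math. Soc. 6 (1993).

\bibitem{HO} L. Halbeisen and E. Odell, \emph{On asymptotic models in
Banach spaces}, Israel J. Math. 139 (2004).

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach
spaces I}, Springer, 1977.

\bibitem{MMT} B. Maurey, V.D. Milman and N. Tomczak-Jaegermann,
\emph{Asymptotic infinite-dimensional theory of Banach spaces}, Oper.
Theory Adv. Appl. 77 (1995).

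\bibitem{MR} B. Maurey and H.P. Rosenthal, \emph{Normalized weakly
null sequence with no unconditional subsequence}, Studia Math. 61
(1977).

\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{On the richness of
the set of $p$'s in Krivine's theorem}, Oper. Theory Adv. Appl. 77
(1995).

\bibitem{S} Th. Schlumprecht, \emph{An arbitrarily distortable Banach
space}, Israel J. Math. 76 (1991).

\end{thebibliography}

\end{document}
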